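\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Kcal{\mathcal K}
\newcommand\Hcal{\mathcal H}
\newcommand\Ecal{\mathcal E}
\newcommand\Acal{\mathcal A}
\newcommand\del{\partial}
\newcommand\RR{\mathbb R}
\newcommand\HH{\mathbb H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Large solutions of a wave-Klein-Gordon system in two space dimensions:\\ conversion of mass into radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long time behavior of the system $\Box u=-e^{2u}|v|^2$, $\Box v+e^{2u}v=0$ in two space dimensions, and of a class of Hamiltonian systems containing it. The data are smooth, compactly supported and of arbitrary size. We prove that the Klein-Gordon field always loses its mass: without any symmetry assumption, the potential energy and the energy in every cone $|x|\le ct$, $c<1$, tend to zero. For radial and equivariant data we obtain the complete asymptotics. The energy of the Klein-Gordon component tends to zero, and the wave component scatters to a free wave which carries the whole initial energy. When the charge is not zero, the loss of mass is logarithmically slow and $u$ is unbounded.
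\end{abstract}

\section{Introduction}
\subsection{Objective}
In $2+1$ dimensions the square of a Klein-Gordon field is a critical source for the wave equation, since its $L^2$ norm decays at best like $t^{-1}$. Y.~Ma \cite{Ma1} proved that small solutions are nevertheless global when the wave acts back on the Klein-Gordon field through a null form in $\del u$. In a Lagrangian theory this back reaction cannot be chosen freely. The term of the Lagrangian which puts $|v|^2$ in the wave equation also puts $uv$ in the Klein-Gordon equation, with no derivative on $u$. The purpose of this article is to find out what happens in that case. We consider
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\Box u+\tfrac12a'(u)|v|^2=0,\\
&\Box v+a(u)v=0,
\end{aligned}
\right.
\end{equation}
where $\Box=\del_t^2-\del_1^2-\del_2^2$, $u$ is real and $v$ is real or complex. The squared mass $a$ is smooth and positive, and for two constants $\kappa_0,\kappa_1$,
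\begin{equation}\label{hyp}
0<\kappa_0\le\kappa(u):=\frac{a'(u)}{2a(u)}\le\kappa_1,\qquad u\in\RR.
\end{equation}
The main example is $a(u)=e^{2u}$, with quadratic part $\Box u=-|v|^2$, $\Box v+v=-2uv$. It arises from the $3+1$ dimensional Einstein-Klein-Gordon equations with a translation symmetry, when one writes the metric as $e^{2u}g+e^{-2u}(dx^3)^2$ and replaces the $2+1$ dimensional metric $g$ by the Minkowski metric.

In $3+1$ dimensions, systems with a source $v^2$ and an undifferentiated $u$ in the Klein-Gordon equation were introduced by LeFloch and Ma \cite{LM} and Wang \cite{Wa} as models for self-gravitating massive fields. Their small solutions are well understood by the work of Ionescu and Pausader \cite{IP}, Ouyang \cite{Ou}, and Chen and Lindblad \cite{CL}. The field $v$ behaves like a free Klein-Gordon wave with a logarithmic phase correction.

In $2+1$ dimensions the class of admissible couplings has been much enlarged since \cite{Ma1}; see Stingo \cite{St}, Ma \cite{Ma2,Ma3}, Dong and Wyatt \cite{DW}, and Dong, Ma and Yuan \cite{DMY}. The closest results are \cite{Ma3,DW}, which allow the source $v^2$, and the work of Dong, Guo and Li \cite{DGL}, who prove linear or modified scattering for the Klein-Gordon-Zakharov system. In \cite{DGL} the coupling $uv$ is present, but the source is $\Delta|v|^2$. These three papers concern small data, and in each of them $v$ keeps the linear decay $t^{-1}$. The combination of $|v|^2$ with $uv$ is out of reach of their methods. Indeed, if $v$ behaves linearly, then $u$ does not decay at all inside the light cone, and $uv$ is a full power of $t$ worse than critical. To our knowledge the asymptotic behavior of \eqref{main} was not known even for small data.

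We show that the expected picture, a wave plus a possibly modified Klein-Gordon wave, is not the right one. No massive radiation survives, however small or large the data are. In the equivariant class we prove that the whole energy is transferred to a free wave. That a massless dilaton produces a confining logarithmic potential in $2+1$ dimensions is familiar in physics (see for example \cite{RS}). Our results describe the effect of this force on the classical dynamics.

\subsection{Basic notation and statement of the main results}
We write $\phi=(u,v)$ and identify $\mathbb C$ with $\RR^2$, so that a dot denotes the real scalar product. The data are $C_c^\infty$. After a time translation they are posed at $t=t_0\ge2$ and supported in $\{|x|<t_0-1\}$. We work in $t\ge t_0$, where the solution is supported in $\Kcal=\{t>r+1\}$. Here $(r,\theta)$ are polar coordinates. We set
$$
\sigma:=a(u)|v|^2,\qquad E:=\frac12\int_{\RR^2}\big(|\del\phi|^2+\sigma\big)dx,\qquad Q:=\im\int_{\RR^2}\bar v\,\del_tv\,dx,
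$$
where $\del=(\del_t,\del_1,\del_2)$. The energy $E$ and the charge $Q$ are conserved, and the wave equation reads $\Box u=-\kappa\sigma$.

We use null and hyperbolic coordinates:
$$
p=t+r,\qquad q=t-r,\qquad s=\sqrt{pq}=e^\tau,\qquad t=s\cosh\rho,\qquad r=s\sinh\rho .
$$
The hyperboloid $\Hcal_s=\{t^2-r^2=s^2\}$ is parametrized by $y=(\rho,\theta)$ in the hyperbolic plane $\HH^2$, with $dy=\sinh\rho\,d\rho\,d\theta$. From now on $\nabla$, $\dv$ and $\Delta$ refer to $\HH^2$, and coordinate subscripts denote derivatives. For $\tau\ge\tau_0:=\log t_0$ the solution has compact support on $\Hcal_s$, and we define the \emph{rest energy}
\begin{equation}\label{defG}
G(\tau):=\frac12\int_{\HH^2}\Big(u_\tau^2+|v_\tau+v|^2+|\nabla\phi|^2+s^2\sigma\Big)dy .
\end{equation}
It is comparable to the energy measured by the observers who move along the rays from the origin. On the flat slices we define
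\begin{equation}\label{defW}
W(t):=\int_{\RR^2}\Big(|\phi_t+\phi_r|^2+r^{-2}|\phi_\theta|^2+\sigma+\frac{t-r}{t}|\del\phi|^2\Big)dx .
\end{equation}
This is the part of the energy which does not move outward at the speed of light.

\begin{theorem}[Loss of mass]\label{thm1}
Assume \eqref{hyp}. For all $C_c^\infty$ data the solution of \eqref{main} is global and smooth, and
\begin{equation}\label{rates}
G(\tau)=o\Big(\frac1{\log\tau}\Big),\qquad W(t)=o\Big(\frac1{\log\log t}\Big),\qquad
\int_{t_0}^T\!\!\int_{\RR^2}\sigma\,dx\,\frac{dt}t=o\big(\sqrt{\log T}\big)
\end{equation}
as $\tau,t,T\to\infty$. In particular the potential energy tends to zero, and so does the energy in $\{r\le ct\}$ for every $c<1$.
\end{theorem}

We call a solution \emph{equivariant} if $u$ is radial and $v=e^{i\ell\theta}\tilde v(t,r)$ for some $\ell\in\mathbb Z$. This property is propagated from the data, and $\ell=0$ is the radial case.

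\begin{theorem}[Scattering to a pure wave]\label{thm2}
If in addition the solution is equivariant, there is a finite energy solution $u_+$ of $\Box u_+=0$ such that
$$
\lim_{t\to\infty}\int_{\RR^2}\Big(|\del(u-u_+)|^2+|\del v|^2+a(u)|v|^2\Big)dx=0,
\qquad \frac12\int_{\RR^2}|\del u_+|^2dx=E .
$$
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm3}
In the setting of Theorem \ref{thm1}, suppose that $Q\ne0$. Then $\min_xu(t,x)\to-\infty$ as $t\to\infty$. Moreover there is $c>0$ such that, for every $K>0$ and all sufficiently large $\tau=\log s$,
$$
G(\tau)\ge c\,\frac{(\log\tau)^2}{\tau},\qquad \max_{\Hcal_s}|v|\ge\frac{(\log s)^K}{s}.
$$
\end{theorem}

\begin{remark}
A nonzero free Klein-Gordon wave keeps a positive energy in some cone $\{r\le ct\}$, $c<1$. So no solution of Theorem \ref{thm1} scatters to such a wave. Since $(u_+,0)$ solves \eqref{main}, Theorem \ref{thm2} says that the invariant set $\{v=0\}$ attracts all these equivariant solutions in the sense of the global energy, although the system is Hamiltonian.
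\end{remark}

\begin{remark}
Near the vacuum only the quadratic part of the system matters. Let $a$ be any smooth function with $a(0)>0$ and $a'(0)\ne0$. After changing the sign of $u$ if necessary, we can modify $a$ outside a small interval $[-\delta,\delta]$ so that \eqref{hyp} holds. The theorems therefore apply to every global solution with $C_c^\infty$ data and $|u|\le\delta$, and no such solution has nonzero charge.
\end{remark}

\begin{remark}
Two questions are left open. Without symmetry, we do not exclude that some energy remains in $v$, in a region $t-r=o(t)$. Also, the upper and lower bounds on $G$ do not match, although they show that no power of $s$ can be gained.
\end{remark}

\subsection{Sketch of the proof}
The solution is not a perturbation of a linear one, and we use neither commuting vector fields nor a bootstrap argument. There are three observations.

The first is that in two dimensions a source of one sign cannot persist. A source of constant strength $M$ produces a radiation field of size $Mq^{-1/2}$, whose energy $\int M^2dq/q$ diverges. We turn this into an $\ell^2$ bound for the integrals of $\sigma/s$ over the dyadic shells $q\sim2^k$.

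The second is the identity
$$
G'(\tau)=-\int_{\HH^2}\big(u_\tau^2+|\nabla v|^2\big)dy .
$$
Together with equipartition, it bounds $G$ on average by the potential energy and the interaction $\int|u|s^2\sigma\,dy$. In the interaction we lose a factor $\sqrt\tau$, because $H^1$ does not embed in $L^\infty$. The $\ell^2$ bound gains slightly more than $\sqrt\tau$, and Theorem \ref{thm1} follows.

For Theorem \ref{thm2} we must exclude that $v$ keeps its energy by moving to higher and higher frequency near the light cone. The third observation is that, in the variable $z=\int_0^qa(u)\,dq'$, the function $\psi=\sqrt r\,\tilde v$ satisfies
$$
\del_z\big(\del_p+b\,\del_z\big)\psi+\tfrac14\psi=O(p^{-2})\psi,\qquad \del_zb=2\kappa\,u_p .
$$
So only the good derivative $u_p$ changes the frequency. We prove that $u_p$ is integrable against the energy density of $\psi$. It follows that at time $p$ almost no energy lies at frequencies above $(\log p)^{1/4}$. The energy below that frequency is controlled by the potential energy times $\sqrt{\log p}$, and the $\ell^2$ bound is again just sufficient.

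Section \ref{sec tools} collects the basic tools. Section \ref{sec source} contains the $\ell^2$ bound. Theorems \ref{thm1} and \ref{thm3} are proved in Section \ref{sec rest}. Sections \ref{sec wave} and \ref{sec KG} treat the two components of an equivariant solution near the light cone, and Section \ref{sec end} completes the proof of Theorem \ref{thm2}. Constants $C,c>0$ may depend on $a$ and on the solution.

\section{Basic tools}\label{sec tools}
\subsection{Global existence}
The following use of the sign of the source is borrowed from the theory of the Nordstr\"om-Vlasov system \cite{CR,Lee}.

\begin{lemma}
The solution is global and smooth, and in $\Kcal\cap\{t\ge t_0\}$,
\begin{equation}\label{upper}
u\le Cs^{-1},\qquad a(u)\le C .
\end{equation}
\end{lemma}
\begin{proof}
The fundamental solution of $\Box$ is nonnegative and has mass $t$ at time $t$. Since $\Box u\le0$, we have $u\le u^0$, where $u^0$ is the free wave with the same data. The standard decay estimate gives $|u^0|\le Cs^{-1}$ in $\Kcal$. As $a$ is increasing, \eqref{upper} holds as long as the solution exists. Duhamel's formula for $\Box v=-a(u)v$ then gives
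$$
\|v(t)\|_{L^\infty}\le C+C\int_{t_0}^t(t-t')\|v(t')\|_{L^\infty}dt' .
$$
So $v$ is bounded on bounded time intervals, and by the wave equation so is $u$. The nonlinearity is smooth and contains no derivatives, hence the solution extends for all time.
\end{proof}

\subsection{The energy identities}
We have
\begin{equation}\label{coord}
\del_p=\tfrac12(\del_t+\del_r),\quad \del_q=\tfrac12(\del_t-\del_r),\quad
\del_\tau=p\del_p+q\del_q,\quad \del_\rho=p\del_p-q\del_q ,
\end{equation}
and $dx\,dt=s^3\,d\tau\,dy=\frac12r\,dp\,dq\,d\theta$. On $\Hcal_s$ we have $dx=s^2\cosh\rho\,dy$. Put
$$
\mu:=s^2\sigma,\qquad M(\tau):=\int_{\HH^2}\mu\,dy .
$$
For $s\ge t_0$ the flux of energy through $\Hcal_s$ equals $E$, and the derivative terms in this flux are nonnegative. Thus
\begin{equation}\label{flux hyp}
\int_{\HH^2}\mu\cosh\rho\,dy=\int_{\Hcal_s}\sigma\,dx\le2E .
\end{equation}
For $p\ge2t_0$ and $0\le q_1\le p$, the energy identity in a backward cone reads
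\begin{equation}\label{flux cone}
\int_0^{2\pi}\!\!\int_{q_1}^{p}\Big(|\phi_q|^2+\frac{|\phi_\theta|^2}{4r^2}+\frac\sigma4\Big)r\,dq\,d\theta
=\frac12\int_{r\le t-q_1}\big(|\del\phi|^2+\sigma\big)dx\,\Big|_{t=(p+q_1)/2}.
\end{equation}
The left-hand side is taken at fixed $p$. For $q_1=0$ both sides equal $E$.

\subsection{The Hardy and Sobolev inequalities}
If $f$ is smooth and supported in $\{r<t\}$, an integration by parts gives
$$
\int_0^t\frac{f^2r}{(t-r)^2}\,dr=-\int_0^t\frac{2ff_rr+f^2}{t-r}\,dr .
$$
Hence we have the Hardy inequality (see Lindblad \cite{Li})
\begin{equation}\label{hardy}
\|f/q\|_{L^2(\RR^2)}\le2\|f_r\|_{L^2(\RR^2)} .
\end{equation}
For $f\in C_c^\infty(\HH^2)$ and all $2\le\nu<\infty$,
\begin{equation}\label{sobolev}
\|f\|_{L^\nu(\HH^2)}\le C_*\sqrt\nu\,\|\nabla f\|_{L^2(\HH^2)}
\end{equation}
with a universal constant $C_*$. This follows from Trudinger's inequality $\|f\|_{L^\nu}\le C\sqrt\nu\|f\|_{H^1}$ on unit discs \cite{Tr}, summed over a cover of $\HH^2$ with bounded overlap, and from the Poincar\'e inequality $\|f\|_{L^2(\HH^2)}\le2\|\nabla f\|_{L^2(\HH^2)}$.

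\subsection{The hyperbolic decomposition of the system}
The use of hyperboloids for Klein-Gordon equations goes back to Klainerman \cite{Kl}. We have $\Box=s^{-2}(\del_\tau^2+\del_\tau-\Delta)$. With $\omega:=v_\tau+v$ the system becomes
\begin{equation}\label{hyp system}
u_{\tau\tau}+u_\tau-\Delta u=-\kappa\mu,\qquad \omega_\tau-\Delta v=-s^2a(u)v .
\end{equation}
We introduce the densities
$$
\mathfrak e=\tfrac12\big(u_\tau^2+|\omega|^2+|\nabla\phi|^2+\mu\big),\qquad
\mathfrak p=u_\tau\nabla u+\omega\cdot\nabla v,\qquad
\mathfrak d=u_\tau^2+|\nabla v|^2 .
$$

\begin{lemma}
The following identities hold:
\begin{align}
\del_\tau\mathfrak e&=\dv\mathfrak p-\mathfrak d,\label{id1}\\
\del_\tau\mathfrak p+\mathfrak p&=\dv(\nabla\phi\otimes\nabla\phi)+\tfrac12\nabla\big(u_\tau^2+|\omega|^2-|\nabla\phi|^2-\mu\big),\label{id2}\\
\del_\tau\big(v\cdot\omega+\tfrac12|v|^2\big)&=|\omega|^2-|v|^2-|\nabla v|^2-\mu+\dv(v\cdot\nabla v),\label{id3}\\
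\del_\tau\big(uu_\tau+\tfrac12u^2\big)&=u_\tau^2-|\nabla u|^2-\kappa u\mu+\dv(u\nabla u).\label{id4}
\end{align}
\end{lemma}
\begin{proof}
Differentiate the left-hand sides and substitute \eqref{hyp system} and $v_\tau=\omega-v$. For the first two identities use also
$$
\tfrac12\mu_\tau=\kappa\mu u_\tau+s^2a\,v\cdot\omega,\qquad
\tfrac12\nabla\mu=\kappa\mu\nabla u+s^2a\,v\cdot\nabla v,
$$
and $\Delta\phi\cdot\nabla\phi=\dv(\nabla\phi\otimes\nabla\phi)-\frac12\nabla|\nabla\phi|^2$.
\end{proof}

Integrating \eqref{id1} we obtain the monotonicity formula
\begin{equation}\label{mono}
G'=-D,\qquad D(\tau):=\int_{\HH^2}\mathfrak d\,dy,\qquad \int_T^\infty D\,d\tau\le G(T).
\end{equation}
By the Poincar\'e inequality,
\begin{equation}\label{poinc}
\int_{\HH^2}|v|^2dy\le4D,\qquad \int_{\HH^2}\big(|\phi|^2+|\phi_\tau|^2+|\nabla\phi|^2+\mu\big)dy\le CG .
\end{equation}

\section{The space-time estimate on the source}\label{sec source}
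Let $I_k=[2^k,2^{k+1}]$ and
$$
n_k:=\iint_{t\ge t_0,\ q\in I_k}\frac{\sigma}{s}\,dx\,dt .
$$
Note that $n_k=0$ for $k<0$, and that $s^{-1}\sigma\,dx\,dt=\mu\,d\tau\,dy$. We test the wave equation against positive free waves, as is done in proofs of blow-up (see for example \cite{YZ}). Here we use a family of such waves and sum in square over the scales.

\begin{proposition}\label{prop source}
We have $\sum_kn_k^2\le C\kappa_0^{-2}E$ with a universal constant $C$.
\end{proposition}
\begin{proof}
The function $((t+\lambda)^2-r^2)^{-1/2}$ solves the free wave equation in $\{r<t+\lambda\}$. Differentiating in $t$, we see that the same holds for
$$
f^\lambda:=(t+\lambda)\big((t+\lambda)^2-r^2\big)^{-3/2},\qquad\lambda>0 .
$$
Since $(t+\lambda)^2-r^2\ge(t+\lambda)(q+\lambda)$, we have in $\Kcal$
$$
0<f^\lambda\le t^{-1/2}(q+\lambda)^{-3/2},\qquad |\del_tf^\lambda|\le3f^\lambda/q .
$$
The wave equation gives
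\begin{equation}\label{test}
\frac d{dt}\int_{\RR^2}\big(f^\lambda u_t-u\,\del_tf^\lambda\big)dx=-\int_{\RR^2}\kappa\sigma f^\lambda dx .
\end{equation}
Set $\Phi(t,q)=r^{1/2}\int_0^{2\pi}(|u_t|+3|u|/q)\,d\theta$ for $0<q<t$, and $\Phi(t,q)=0$ for $q\ge t$. By \eqref{hardy}, $\|\Phi(t,\cdot)\|_{L^2(dq)}\le C\sqrt E$. Moreover
$$
\lambda^{1/2}\Big|\int_{\RR^2}\big(f^\lambda u_t-u\,\del_tf^\lambda\big)dx\Big|
\le\int_0^\infty\frac{\lambda^{1/2}\Phi(t,q)}{(q+\lambda)^{3/2}}\,dq
=\int_0^\infty\frac{\Phi(t,\lambda z)}{(1+z)^{3/2}}\,dz .
$$
By Minkowski's inequality the $L^2(d\lambda)$ norm of the right-hand side is at most
$$
C\sqrt E\int_0^\infty z^{-1/2}(1+z)^{-3/2}dz\le C\sqrt E,
$$
uniformly in $t$. We integrate \eqref{test} over $[t_0,t]$ and let $t\to\infty$. Monotone convergence gives
$$
\int_0^\infty\lambda\,S(\lambda)^2d\lambda\le C\kappa_0^{-2}E,\qquad S(\lambda):=\iint_{t\ge t_0}\sigma f^\lambda dx\,dt .
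$$
If $\lambda,q\in I_k$, then $\lambda\le2q\le2t$, and so $f^\lambda\ge c\,t^{-1/2}\lambda^{-3/2}\ge c(\lambda s)^{-1}$. Thus $n_k\le C\lambda S(\lambda)$ for $\lambda\in I_k$. We square, integrate over $I_k$ against $d\lambda/\lambda$, and sum over $k$.
\end{proof}

The sum of the first $K$ terms of an $\ell^2$ sequence is $o(\sqrt K)$. Therefore
\begin{equation}\label{partial sums}
\sum_{2^k\le T}n_k=o\big(\sqrt{\log T}\big).
\end{equation}
Since $s\le t$ and $q\le t$, this proves the last estimate in \eqref{rates}. We also need a version on hyperboloids. Fix $j_0$ with $2^{j_0}\ge\max(\tau_0,4)$.

\begin{lemma}\label{lem eta}
The numbers $\eta_j:=2^{-j/2}\int_{I_j}M(\tau)\,d\tau$, $j\ge j_0$, satisfy $\sum_j\eta_j^2<\infty$.
\end{lemma}
\begin{proof}
Let $T=2^j$. By \eqref{flux hyp}, the region $\rho\ge T/2$ contributes at most $CTe^{-T/2}$ to $\int_T^{2T}M\,d\tau$. In the remaining region, $q=e^{\tau-\rho}\in[e^{T/2},e^{2T}]$. Let $K_j$ be the set of $k$ for which $I_k$ meets this interval. It has at most $CT$ elements, so
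$$
\eta_j^2\le C\sum_{k\in K_j}n_k^2+CTe^{-T}.
$$
Each $k$ belongs to a bounded number of the sets $K_j$, and we conclude by Proposition \ref{prop source}.
\end{proof}

\section{Estimates on the rest energy}\label{sec rest}
\subsection{Decay on hyperboloids}
\begin{lemma}\label{lem inter}
For $\tau\ge2^{j_0}$ we have $\displaystyle\int_{\HH^2}|u|\mu\,dy\le C\sqrt{\tau G}\,\big(M+e^{-\tau}\big)$.
\end{lemma}
\begin{proof}
We apply H\"older's inequality, then \eqref{sobolev} with $\nu=\tau$, and interpolate the norm of $\mu$ between $L^1$ and $L^2$:
$$
\int|u|\mu\,dy\le\|u\|_{L^\tau}\|\mu\|_{L^{\tau/(\tau-1)}}\le C\sqrt{\tau G}\;M^{1-2/\tau}\|\mu\|_{L^2}^{2/\tau}.
$$
By \eqref{upper}, \eqref{sobolev} and \eqref{mono}, $\|\mu\|_{L^2}\le Cs^2\|v\|_{L^4}^2\le Ce^{2\tau}$. So the last factor is bounded. Finally $M^{1-2/\tau}\le e^2(M+e^{-\tau})$, as one sees by separating the cases $M\ge e^{-\tau}$ and $M<e^{-\tau}$.
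\end{proof}

\begin{proposition}\label{prop G}
We have $\sum_{j\ge j_0}G(2^j)<\infty$, and $G(\tau)=o(1/\log\tau)$.
\end{proposition}
\begin{proof}
Let $Y=\int(v\cdot\omega+\frac12|v|^2-uu_\tau-\frac12u^2)\,dy$, so that $|Y|\le CG$ by \eqref{poinc}. From \eqref{id3} and \eqref{id4},
$$
2G=Y'+2D+2M+\int|v|^2dy-\int\kappa u\mu\,dy .
$$
Write $G_j=G(2^j)$ and integrate over $[T,2T]$ with $T=2^j$. By \eqref{mono}, \eqref{poinc} and Lemma \ref{lem inter},
$$
TG_{j+1}\le C\Big(G_j+\sqrt T\,\eta_j+\sqrt{TG_j}\,\big(\sqrt T\,\eta_j+e^{-T}\big)\Big).
$$
Since $G_j$ is bounded, this implies
$$
G_{j+1}\le\tfrac12G_j+C\big(\eta_j^2+2^{-j}\big).
$$
Lemma \ref{lem eta} gives $\sum G_j<\infty$. A nonincreasing summable sequence satisfies $jG_j\to0$, and the second claim follows because $G$ is nonincreasing.
\end{proof}

\subsection{Decay on flat slices}
\begin{proof}[End of the proof of Theorem \ref{thm1}]
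It remains to estimate $W$. Let $e_0=\frac12(|\del\phi|^2+\sigma)$ and
$$
V(t):=\int\big(te_0+r\,\phi_t\cdot\phi_r\big)dx
=\int\Big(qe_0+\frac r2\big(|\phi_t+\phi_r|^2+r^{-2}|\phi_\theta|^2+\sigma\big)\Big)dx .
$$
Since $q+r=t$, $V(t)$ is comparable to $tW(t)$. The local conservation of momentum gives $\frac d{dt}\int r\,\phi_t\cdot\phi_r\,dx=\int(\sigma-|\phi_t|^2)\,dx$, and hence
$$
V'(t)=\int\Big(\tfrac12r^{-2}|\phi_\theta|^2-2\phi_p\cdot\phi_q+\tfrac32\sigma\Big)dx .
$$
Thus $V/t$ and $|V'|$ are both bounded by $C\int\mathfrak h\,dx$, where, by \eqref{coord},
$$
\mathfrak h:=\frac{2p}q|\phi_p|^2+\frac{2q}p|\phi_q|^2+\frac{|\phi_\theta|^2}{r^2}+\sigma
=s^{-2}\big(|\phi_\tau|^2+|\nabla\phi|^2+\mu\big).
$$
In the part of $\Kcal$ between the times $t$ and $2t$ we have $\sqrt t\le s\le2t$. For $t\ge t_0^2$ we obtain from \eqref{poinc}
$$
V(t)\le\int_t^{2t}\Big(\frac{V(t')}t+|V'(t')|\Big)dt'\le C\int_t^{2t}\!\!\int\mathfrak h\,dx\,dt'
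\le C\int_{\frac12\log t}^{\log2t}e^\tau G(\tau)\,d\tau .
$$
Therefore $W(t)\le CG(\frac12\log t)=o(1/\log\log t)$.
\end{proof}

\subsection{Lower bounds for charged solutions}
\begin{proof}[Proof of Theorem \ref{thm3}]
On a flat slice, $Q^2\le2E\|v(t)\|_{L^2}^2$ and $a(\min_xu)\|v(t)\|_{L^2}^2\le W(t)$. So $a(\min_xu)\to0$, which means that $\min_xu\to-\infty$.

On a hyperboloid, conservation of charge gives $Q=s\im\int\bar v\,\omega\,dy$. By \eqref{hyp}, $a(u)\ge a(0)e^{-2\kappa_1\Lambda}$ wherever $u\ge-\Lambda$, for any $\Lambda>0$. Since $M\le 2G$, it follows that
\begin{equation}\label{charge}
Q^2\le2G\int s^2|v|^2dy\le Ce^{2\kappa_1\Lambda}G^2+2G\int_{\{u<-\Lambda\}}s^2|v|^2dy .
\end{equation}
In particular $G>0$. By \eqref{sobolev}, the set $\{u<-\Lambda\}$ has area at most $(C_*\sqrt{2\nu G}/\Lambda)^\nu$.

First take $\nu=\tau$ and $\Lambda=e^4C_*\sqrt{2\tau G}$. The area is at most $s^{-4}$, so the last integral in \eqref{charge} is at most $\|v\|_{L^4}^2\le CG$. Thus
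$$
Q^2\le CG^2\exp\big(C\sqrt{\tau G}\big).
$$
If $G\le\tau^{-1/2}$ and $\tau$ is large, this forces $\sqrt{\tau G}\ge c\log\tau$, which is the lower bound on $G$. If $G>\tau^{-1/2}$, that bound is trivial.

Next take $\Lambda=1$ and $\nu=(2e^2C_*^2G)^{-1}$, which is at least $2$ for large $\tau$. The area is at most $e^{-\nu}$. Since $G\to0$, \eqref{charge} gives $\max_{\Hcal_s}s^2|v|^2\ge e^\nu$ for large $\tau$. By Proposition \ref{prop G}, $\nu/\log\tau\to\infty$, and the last claim follows.
\end{proof}

\section{Estimates on the wave component}\label{sec wave}
From now on the solution is equivariant.

\subsection{An integrated estimate inside the light cone}
The dissipation $D$ does not contain $\nabla u$. For radial $u$ we recover this derivative, away from the axis, by a multiplier of Morawetz type \cite{Mo}.

\begin{lemma}\label{lem ray}
There is $A\in[t_0^2,2t_0^2]$ such that, along the ray $p=Aq$,
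$$
\int_{\tau_0}^\infty\big(u^2+u_\tau^2+u_\rho^2\big)d\tau<\infty .
$$
\end{lemma}
\begin{proof}
Let $g=(\cosh\rho)^{-1/2}$. This function is smooth on $\HH^2$, and its covariant derivatives are bounded. By \eqref{id1} and \eqref{id2}, in which the terms $\nabla g\cdot\mathfrak p$ cancel,
$$
\frac d{d\tau}\int\big(g\mathfrak e-\nabla g\cdot\mathfrak p\big)dy
=\int\Big(-g\mathfrak d+\nabla^2g(\nabla\phi,\nabla\phi)+\tfrac12\Delta g\,\big(u_\tau^2+|\omega|^2-|\nabla\phi|^2-\mu\big)\Big)dy .
$$
We eliminate $|\omega|^2-|\nabla v|^2-\mu$ by means of \eqref{id3} and integrate the divergence by parts. The terms quadratic in $(u_\tau,v,\nabla v)$ are $O(D)$ by \eqref{poinc}. Hence
$$
Y_g:=\int\Big(g\mathfrak e-\nabla g\cdot\mathfrak p-\tfrac12\Delta g\,\big(v\cdot\omega+\tfrac12|v|^2\big)\Big)dy
$$
satisfies $|Y_g|\le CG$ and
$$
Y_g'=\int\Big(\nabla^2g(\nabla u,\nabla u)-\tfrac12\Delta g\,|\nabla u|^2\Big)dy+O(D).
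$$
As $u$ is radial, the integrand equals
$$
\tfrac12\big(g''-g'\coth\rho\big)u_\rho^2=\tfrac38\sinh^2\!\rho\,(\cosh\rho)^{-5/2}\,u_\rho^2\ge0 .
$$
With \eqref{mono} this gives $\int_{\tau_0}^\infty\int_{\log t_0}^\infty e^{\rho/2}u_\rho^2\,d\rho\,d\tau<\infty$. Since $u$ vanishes for large $\rho$, we also have $u(\tau,\rho)^2\le C\int_{\log t_0}^\infty e^{\rho'/2}u_\rho^2\,d\rho'$ for $\rho\ge\log t_0$. So $u^2+u_\tau^2+u_\rho^2$ is integrable over the strip $\tau\ge\tau_0$, $t_0^2\le e^{2\rho}\le2t_0^2$. We conclude by Fubini's theorem, since $p/q=e^{2\rho}$.
\end{proof}

\subsection{The region near the light cone}
We fix this $A\ge4$ and work in
$$
\Omega:=\{p\ge A,\ 0\le q\le p/A\}.
$$
Here $t\ge t_0$ and $p/4\le r\le p/2$. The solution vanishes for $q\le1$, and $s\ge t_0$ on the rest of $\Omega$. By \eqref{flux cone}, $|u|\le\int_0^q|u_q|\,dq'\le C\sqrt{q/p}$, so that
\begin{equation}\label{a bounded}
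c\le a(u)\le C\quad\text{in }\Omega .
\end{equation}
The functions $w:=\sqrt r\,u$ and $\psi:=\sqrt r\,\tilde v$, extended by zero to all $q\le1$, satisfy
\begin{equation}\label{null system}
4w_{pq}=\frac w{4r^2}-\kappa\sqrt r\,\sigma,\qquad
4\psi_{pq}+a(u)\psi=\frac{1/4-\ell^2}{r^2}\,\psi ,
\end{equation}
with $r\sigma=a(u)|\psi|^2$. From \eqref{flux cone} and \eqref{a bounded},
\begin{equation}\label{flux null}
\sup_{p\ge A}\int_0^{p/A}\big(p\,u_q^2+w_q^2+|\psi_q|^2+|\psi|^2\big)dq\le C .
\end{equation}

\begin{lemma}\label{lem N}
There is a nonnegative function $N\in L^2(0,\infty)$, vanishing for $q<1$, such that $|w_q(p,q)|\le N(q)$ in $\Omega$. The limit $F(q):=\lim_{p\to\infty}w_q(p,q)$ exists for almost every $q$.
\end{lemma}
\begin{proof}
The point is that $w_q$ is almost monotone in $p$. By \eqref{upper}, $w\le Cq^{-1/2}$, so $|w|\le-w+Cq^{-1/2}$. Then \eqref{null system} gives, for $q\ge1$,
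$$
4|w_{pq}|\le\frac{|w|}{4r^2}+\kappa\sqrt r\,\sigma\le-4w_{pq}+Cq^{-1/2}p^{-2}.
$$
Hence, for $1\le q\le P/A$,
$$
\int_{Aq}^P|w_{pq}|\,dp\le|w_q(Aq,q)|+|w_q(P,q)|+Cq^{-3/2}.
$$
On the ray $p=Aq$ we have $dq/q=d\tau$ and, by \eqref{coord}, $w_q^2\le Cq^{-1}(u^2+u_\tau^2+u_\rho^2)$. So the first term on the right is in $L^2(1,\infty)$ by Lemma \ref{lem ray}. The second is bounded in $L^2(1,P/A)$, uniformly in $P$, by \eqref{flux null}. Letting $P\to\infty$, we find that
$$
N(q):=|w_q(Aq,q)|+\int_{Aq}^\infty|w_{pq}|\,dp,\qquad q\ge1,
$$
is square integrable. Both claims follow.
\end{proof}

We set $F=0$ for $q<1$. We have $\sqrt r\,u_q=w_q+w/(4r)$. Moreover $|w|/r\le C(q/p)\bar N(q)$ in $\Omega$, where $\bar N(q)=q^{-1}\int_0^qN$ belongs to $L^2$ by the classical Hardy inequality. Therefore
\begin{equation}\label{dominated}
|\sqrt r\,u_q|\le N(q)+C\bar N(q)\ \text{ in }\Omega,\qquad \lim_{p\to\infty}\sqrt r\,u_q=F(q)\ \text{ for a.e. }q .
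\end{equation}
Thus $F$ is the radiation field of $u$ in the sense of Friedlander \cite{Fr}.

\begin{proposition}\label{prop u scatter}
There is a finite energy free wave $u_+$ such that $\|\del(u-u_+)(t)\|_{L^2}\to0$. Its energy is $2\pi\|F\|_{L^2}^2$.
\end{proposition}
\begin{proof}
For large $t$, the slice at time $t$ meets $\Omega$ in $\{0\le q\le2t/(A+1)\}$. There we use \eqref{dominated} and dominated convergence. On the rest of the slice, and for $u_p$, we use $W(t)\to0$. This gives
\begin{equation}\label{radiation}
\lim_{t\to\infty}\int_0^\infty\Big(r\,u_p^2+\big|\sqrt r\,u_q-F(t-r)\big|^2\Big)dr=0 .
\end{equation}
In particular $\frac12\int|\del u|^2dx=2\pi\int(u_p^2+u_q^2)\,r\,dr\to2\pi\|F\|_{L^2}^2$.

Choose $\Theta_n\in C_c^\infty(\RR)$ with $\Theta_n'\to F$ in $L^2(\RR)$. For large $t$, the function $U_n=r^{-1/2}\Theta_n(t-r)$ satisfies $\|\Box U_n(t)\|_{L^2}=O(t^{-2})$. By Duhamel's formula there is a finite energy free wave $u_n$ with $\|\del(U_n-u_n)(t)\|_{L^2}\to0$. Then \eqref{radiation} gives
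$$
\limsup_{t\to\infty}\|\del(u-u_n)(t)\|_{L^2}\le C\|F-\Theta_n'\|_{L^2}.
$$
The free energy is conserved, so $(u_n)$ is a Cauchy sequence in the energy norm. Its limit is $u_+$.
\end{proof}

\subsection{The good derivative}
For $(p,q)\in\Omega$ we define
$$
\beta(p,q):=p^{-3/2}\int_0^qN(q')\,dq'+p^{-1}\int_0^q|\psi(p,q')|^2dq' .
$$
This function is nondecreasing in $q$.

\begin{lemma}\label{lem good}
In $\Omega$ we have $|u_p|\le C\beta$ and $\beta\le Cp^{-1}$.
\end{lemma}
\begin{proof}
For $q'\le q$ we have $|w(p,q')|\le\int_0^qN$. Integrating the first equation of \eqref{null system} in $q$, we obtain
$$
|w_p|\le Cp^{-1}\int_0^qN\,dq'+Cp^{-1/2}\int_0^q|\psi|^2dq' .
$$
Since $u_p=r^{-1/2}(w_p-w/(4r))$, the first bound follows. The second follows from $\int_0^qN\le C\sqrt q$ and \eqref{flux null}.
\end{proof}

\section{Estimates on the Klein-Gordon component}\label{sec KG}
\subsection{Technical preparations}
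By \eqref{a bounded} and the definition of $n_k$,
\begin{equation}\label{psi nk}
\iint_{\Omega\cap\{q\in I_k\}}s^{-1}|\psi|^2\,dp\,dq\le Cn_k .
\end{equation}
Next, $\psi_\rho=p\psi_p-q\psi_q=\sqrt r\,(\tilde v_\rho+\frac12\coth\rho\;\tilde v)$, and $\coth\rho$ is bounded in $\Omega$. So \eqref{mono} and \eqref{poinc} give
\begin{equation}\label{boost}
\iint_\Omega s^{-3}|\psi_\rho|^2\,dp\,dq\le C\int_{\tau_0}^\infty D\,d\tau<\infty .
\end{equation}
We write $\tilde I_k=[2^{k-1},2^{k+2}]$ and
$$
\mathfrak m:=s^{-1}\Big(\frac qp|\psi_q|^2+|\psi|^2\Big),\qquad m_k:=\int_{I_k}\int_{2Aq}^\infty\mathfrak m\,dp\,dq .
$$

\begin{lemma}\label{lem m}
We have $\sum_km_k^2<\infty$.
\end{lemma}
\begin{proof}
Expanding $s^{-2}|\psi_\rho|^2$ and then using \eqref{null system}, we find
$$
\frac qp|\psi_q|^2\le2\psi_p\cdot\psi_q+s^{-2}|\psi_\rho|^2\le\del_p\del_q|\psi|^2+C|\psi|^2+s^{-2}|\psi_\rho|^2 .
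$$
Take smooth cut-off functions with values in $[0,1]$ as follows: $\zeta_1$ equals $1$ on $[1,2]$ and is supported in $[\frac12,4]$, while $\zeta_2$ equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
$$
\zeta=\zeta_1(2^{-k}q)\;\zeta_2\big(p/(Aq)\big)\,\big(1-\zeta_2(p/P)\big).
$$
On the support of $\psi$ we have $|\del_p\del_q(\zeta/s)|\le Cs^{-3}\le Cs^{-1}$, uniformly in $k$ and $P$. We multiply the inequality by $\zeta/s$, integrate by parts twice, and let $P\to\infty$. By \eqref{psi nk},
$$
m_k\le C(n_{k-1}+n_k+n_{k+1})+\iint_{\Omega\cap\{q\in\tilde I_k\}}s^{-3}|\psi_\rho|^2\,dp\,dq .
$$
The first term is in $\ell^2$ by Proposition \ref{prop source}, and the second is in $\ell^1$ by \eqref{boost}.
\end{proof}

\subsection{The interaction estimate}
The bound $\beta\le Cp^{-1}$ is not integrable in $p$. However $\beta$ is integrable against the energy density of $\psi$. Let $B:=32A$.

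\begin{proposition}\label{prop inter}
We have $\displaystyle\int_B^\infty\int_0^{p/B}\beta(p,2q)\,|\psi_q(p,q)|^2\,dq\,dp<\infty$.
\end{proposition}
\begin{proof}
The support of the integrand is covered by the rectangles $\{p\in I_i,\ q\in I_k\}$ with $k\ge0$ and $2^i\ge2^{k+4}A$. For such a pair, $\tilde I_i\times\tilde I_k\subset\{p\ge2Aq\}$. Let $m_{ik}$ be the integral of $\mathfrak m$ over this larger rectangle. Then
\begin{equation}\label{sum mik}
\sum_im_{ik}\le C(m_{k-1}+m_k+m_{k+1}).
\end{equation}

By \eqref{null system} and Lemma \ref{lem good},
$$
\del_p\frac{|\psi_q|^2}{a(u)}+\frac14\del_q|\psi|^2
=-2\kappa u_p\frac{|\psi_q|^2}{a(u)}+O\big(p^{-2}|\psi||\psi_q|\big)
=O(p^{-1})\big(|\psi_q|^2+|\psi|^2\big).
$$
We multiply by $\zeta_1(2^{-i}p)\zeta_1(2^{-k}q)$ and integrate in $q$, and in $p$ up to a given point of $I_i$. This yields
\begin{equation}\label{sup cell}
\sup_{p\in I_i}\int_{I_k}|\psi_q|^2dq\le C\iint_{\tilde I_i\times\tilde I_k}\Big(\frac{|\psi_q|^2}p+\frac{|\psi|^2}q\Big)dp\,dq\le C\,2^{(i-k)/2}m_{ik},
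\end{equation}
because the last integrand equals $(p/q)^{1/2}\mathfrak m$.

On the other hand, using $p^{-1}=(q/p)^{1/2}s^{-1}$ and \eqref{psi nk},
\begin{equation}\label{beta cell}
\int_{I_i}\beta(p,2^{k+2})\,dp\le C\,2^{(k-i)/2}c_k,\qquad
c_k:=\sum_{0\le j\le k+1}2^{(j-k)/2}\big(\|N\|_{L^2(I_j)}+n_j\big).
$$
The sequence $(c_k)$ is in $\ell^2$ by Young's inequality, Lemma \ref{lem N} and Proposition \ref{prop source}. By \eqref{sup cell} and \eqref{beta cell}, each rectangle contributes at most $Cc_km_{ik}$. The sum of these numbers is finite by \eqref{sum mik}, Lemma \ref{lem m} and the Cauchy-Schwarz inequality.
\end{proof}

\section{Refined energy estimate and conclusion}\label{sec end}
\subsection{The energy at high frequency}
In $\Omega$ we replace $q$ by
$$
z(p,q):=\int_0^qa\big(u(p,q')\big)\,dq' .
$$
By \eqref{a bounded}, $dz$ and $dq$ are uniformly comparable at fixed $p$. We write $\hat\del_p$ for the derivative in $p$ at fixed $z$, and keep $\del_p$ for the derivative at fixed $q$. Then
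$$
\del_p=\hat\del_p+b\,\del_z,\qquad b:=\del_pz,\qquad \del_zb=2\kappa u_p .
$$
Let $\xi:=\del_z\psi=\psi_q/a(u)$. Since $\psi_{pq}=a(u)\big(\hat\del_p\xi+\del_z(b\xi)\big)$, the second equation of \eqref{null system} becomes
\begin{equation}\label{transport}
\hat\del_p\xi+\del_z(b\xi)+\tfrac14\psi=f,\qquad |f|\le Cp^{-2}|\psi| .
\end{equation}
The mass term now has a constant coefficient, so it commutes with convolutions in $z$.

Fix a smooth function $\vartheta\ge0$, supported in $[0,1]$ and of integral $1$. Let $J$ be the convolution in $z$ with $\vartheta_h=h^{-1}\vartheta(\cdot/h)$, so that $J\xi(z)$ depends only on the values of $\xi$ on $[z-h,z]$. We take $0<h\le h_0\le1$, where $h_0$ is so small that a step $h_0$ in $z$ changes $q$ by at most $1$. Let $\chi=\chi_0(Bq/p)$, where $\chi_0$ is smooth and nonincreasing, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. We define
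$$
\xi^h:=(1-J)\xi,\qquad \Ecal_h(p):=\int\chi\,|\xi^h|^2dz,\qquad \Pi(p):=\int_0^{p/A}|\psi|^2dq .
$$

\begin{proposition}\label{prop high}
There are a constant $C$ and a nonnegative function $\varepsilon\in L^1(4B,\infty)$, both independent of $h$, such that
$$
\Ecal_h'(p)\le\varepsilon(p)+Ch^2\,\frac{\Pi(p)}p,\qquad p\ge4B .
$$
\end{proposition}
\begin{proof}
Put $\psi^h=(1-J)\psi$, so that $\del_z\psi^h=\xi^h$. Applying $1-J$ to \eqref{transport} gives
$$
\hat\del_p\xi^h+\del_z(b\xi^h)+\tfrac14\psi^h=R+(1-J)f,
$$
where $R$ is the commutator of DiPerna and Lions \cite{DL},
$$
R=J\del_z(b\xi)-\del_z(bJ\xi)=\int\vartheta_h'(z-z')\big(b(z')-b(z)\big)\xi(z')\,dz'-(\del_zb)\,J\xi .
$$
We multiply by $2\chi\xi^h$ and integrate in $z$:
\begin{equation}\label{high identity}
\Ecal_h'=\int(\del_p\chi)|\xi^h|^2dz+\frac14\int(\del_z\chi)|\psi^h|^2dz
+\int\chi\Big(2\xi^h\cdot\big(R+(1-J)f\big)-(\del_zb)|\xi^h|^2\Big)dz .
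\end{equation}
The second term is nonpositive. The term containing $f$ is $O(p^{-2})$ by \eqref{flux null}.

\medskip\noindent\emph{The commutator terms.}
Let $\Acal\varphi(z)=h^{-1}\int_{z-h}^z\varphi$. By Lemma \ref{lem good} and the monotonicity of $\beta$, we have $|\del_zb|\le C\beta(p,q)$ on $[z-h,z]$. Hence $|R|\le C\beta\,\Acal|\xi|$. Also $|\xi^h|\le|\xi|+C\Acal|\xi|$. So the terms containing $R$ and $\del_zb$ are bounded by
$$
C\int\chi\,\beta\,\big(|\xi|^2+\Acal(|\xi|^2)\big)dz\le C\int_0^{p/B}\beta(p,2q)\,|\psi_q|^2dq .
$$
Here we used Fubini's theorem, and the inequality $q+1\le2q$ on the support of $\psi$. The right-hand side does not depend on $h$, and it is integrable in $p$ by Proposition \ref{prop inter}.

\medskip\noindent\emph{The cut-off term.}
We have $|\del_p\chi|\le C/p$, and $\del_p\chi$ is supported in $p/(2B)\le q\le p/B$. There $\xi^h$ depends only on the values of $\xi$ on $\Sigma_p:=\{p/(4B)\le q\le p/B\}$. In the rest of the proof, norms are taken over $\Sigma_p$. On this set $q$ and $s$ are comparable to $p$, so by \eqref{boost},
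\begin{equation}\label{Z}
Z(p):=p^{-1}\|\psi_\rho\|_{L^2}\qquad\text{satisfies}\qquad\int_{4B}^\infty Z(p)^2\,\frac{dp}p<\infty .
\end{equation}
We decompose
$$
\xi=\xi_1-\frac{\psi_\rho}{a(u)\,q},\qquad \xi_1:=\frac{p\,\psi_p}{a(u)\,q}.
$$
The second part has $L^2$ norm at most $CZ$. The first part is more regular, by the equation. Indeed, \eqref{null system} and \eqref{flux null} give
$$
\|\psi_{pq}\|_{L^2}\le C\Pi^{1/2}\le C,\qquad \|\psi_p\|_{L^2}\le C(1+Z).
$$
Since $\Sigma_p$ has length at least $1$, it follows that $\|\xi_1\|_{L^\infty}\le C(1+Z)$. Now
$$
\del_q\xi_1=\frac{p\,\psi_{pq}}{a(u)\,q}-\Big(2\kappa u_q+\frac1q\Big)\xi_1,\qquad
\Big\|2\kappa u_q+\frac1q\Big\|_{L^2}\le Cp^{-1/2},
$$
and so $\|\del_q\xi_1\|_{L^2}\le C\Pi^{1/2}+Cp^{-1/2}(1+Z)$. On the support of $\del_p\chi$, the $L^2$ norm of $(1-J)\xi_1$ is at most $Ch\|\del_q\xi_1\|_{L^2}$. Altogether,
$$
\int|\del_p\chi|\,|\xi^h|^2dz\le\frac Cp\Big(Z^2+h^2\,\Pi+\frac1p\Big).
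$$
We substitute these bounds into \eqref{high identity} and use \eqref{Z}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm2}]
Since $p^{-1}\le s^{-1}$, \eqref{psi nk} and \eqref{partial sums} give
$$
X(P):=\int_A^P\Pi(p)\,\frac{dp}p=o\big(\sqrt{\log P}\big).
$$
For large $P$ we take $h=(\log P)^{-1/4}$, and we choose $p_*\in[\sqrt P,P]$ with $\Pi(p_*)\le2X(P)/\log P$. Then
\begin{equation}\label{two limits}
h^2X(P)\to0,\qquad h^{-2}\,\Pi(p_*)\to0\qquad\text{as }P\to\infty .
\end{equation}

Fix $P_1\ge4B$. By Proposition \ref{prop high}, for $P\ge P_1^2$,
$$
\Ecal_h(p_*)\le\Ecal_h(P_1)+\int_{P_1}^\infty\varepsilon\,dp+Ch^2X(P).
$$
As $P\to\infty$ we have $h\to0$, and hence $\Ecal_h(P_1)\to0$. Since $P_1$ is arbitrary, the first limit in \eqref{two limits} gives $\Ecal_h(p_*)\to0$. For the low frequencies we write $J\xi=\vartheta_h'*\psi$. The second limit in \eqref{two limits} gives, at $p=p_*$,
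$$
\int\chi\,|J\xi|^2dz\le Ch^{-2}\,\Pi(p_*)\to0 .
$$
We have proved that
\begin{equation}\label{psi vanishes}
\int_0^{p_*/(2B)}\big(|\psi_q|^2+|\psi|^2\big)(p_*,q)\,dq\to0 .
\end{equation}

Now consider the flux \eqref{flux cone} through the whole cone $p=p_*$, which equals $E$. We split it at $q_1=p_*/(2B)$. By \eqref{flux cone}, the part $q\ge q_1$ is at most $CW((p_*+q_1)/2)$, and this tends to zero by Theorem \ref{thm1}. In the part $q\le q_1$, all terms containing $v$ tend to zero by \eqref{psi vanishes}. The remaining term is $2\pi\int_0^{q_1}r\,u_q^2\,dq$, which tends to $2\pi\|F\|_{L^2}^2$ by \eqref{dominated}. Therefore
$$
E=2\pi\|F\|_{L^2}^2 .
$$
By Proposition \ref{prop u scatter}, $u$ scatters to a free wave $u_+$ of energy $E$. Conservation of energy then gives
$$
\frac12\int_{\RR^2}\big(|\del v|^2+a(u)|v|^2\big)dx=E-\frac12\int_{\RR^2}|\del u|^2dx\longrightarrow0
$$
as $t\to\infty$, which completes the proof.
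\end{proof}

\end{document}
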